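\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\V}{\textup{(V$^*$)}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
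\numberwithin{equation}{section}

\begin{document}

\title[Copies of $c_0$ and property (V*)]{Copies of $c_0$ and property (V$^*$) in Lipschitz-free spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lipschitz-free space $\F(X)$ contains no copy of $c_0$ whenever the Banach space $X$ has the Radon-Nikod\'ym property. In fact, every closed subspace of $\F(X)$ either contains $\ell_1$ or has the Radon-Nikod\'ym property. It follows that a Lipschitz-free space without copies of $c_0$ need not be weakly sequentially complete. We also construct a compact metric space $M$ such that $\F(M)$ is weakly sequentially complete and fails Pe\l czy\'nski's property (V$^*$). This gives a negative answer to the question whether property (X), property (V$^*$) and weak sequential completeness are equivalent for Lipschitz-free spaces. Both results rest on a uniform integrability theorem, valid over every compact metric space, which is obtained from the marginals of optimal de Leeuw representations.
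\end{abstract}

\subjclass[2020]{Primary 46B20; Secondary 46B03, 46B22, 46E15.}
\keywords{Lipschitz-free space, de Leeuw representation, Radon-Nikod\'ym property, weak sequential completeness, property (V$^*$)}

\maketitle

\section{Introduction}

Our subject is the weak topology of Lipschitz-free spaces. Let $(M,d)$ be a complete metric space with a base point $0$. The real Lipschitz functions on $M$ that vanish at $0$ form a Banach space $\Lip_0(M)$, normed by the least Lipschitz constant $\norm{\cdot}_L$. The evaluations $\delta(x)$, $x\in M$, span a closed subspace $\F(M)$ of $\Lip_0(M)^*$, known as the \emph{Lipschitz-free space} over $M$, and $\F(M)^*=\Lip_0(M)$. Background can be found in \cite{GK,Weaver}.

The model case is $\F(\RR)=L_1$, and one would like to know how much of the behaviour of $L_1$ survives over other metric spaces. The usual yardstick is the following chain of implications, valid in every Banach space:
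\begin{equation}\label{eq:chain}
\text{(X)}\ \Longrightarrow\ \V\ \Longrightarrow\ \text{weakly sequentially complete}\ \Longrightarrow\ \text{no copy of $c_0$}.
\end{equation}
Here (X) is the property of Godefroy and Talagrand \cite{GT} and \V\ is that of Pe\l czy\'nski \cite{Pel}. The last three conditions coincide for Banach lattices. Whether the first three coincide for Lipschitz-free spaces is recorded as an open question by Braga, Gartland, Lancien, Motakis, Perneck\'a and Schlumprecht in \cite[Section 3]{BGLMPS}; see also \cite{APQ}. A related and older problem, going back to \cite{DF,CDW}, is to decide for which Banach spaces $X$ the space $\F(X)$ contains $c_0$.

C\'uth, Doucha and Wojtaszczyk \cite{CDW} deduced from a theorem of Bourgain \cite{Bourgain} that $\F(\RR^n)$ is weakly sequentially complete. Kochanek and Perneck\'a \cite{KP} obtained \V\ over compact subsets of superreflexive spaces. By compact reduction \cite{ANPP}, $\F(X)$ is therefore weakly sequentially complete for every superreflexive $X$. Aliaga, Perneck\'a and Quero \cite{APQ} proved \V\ over Hilbert spaces, Carnot groups and locally compact purely 1-unrectifiable spaces, and recent work in finite-dimensional settings includes \cite{JPPQ,KK,Mason}. As far as we know, every published proof that some $\F(M)$ contains no copy of $c_0$ establishes at least weak sequential completeness. Such a proof cannot apply to $\F(X)$ unless $X$ is weakly sequentially complete, because a separable Banach space $X$ embeds linearly into $\F(X)$ \cite[Theorem 3.1]{GK}.

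We show that $\F(X)$ contains no copy of $c_0$ for \emph{every} $X$ with the Radon-Nikod\'ym property (RNP), and that neither of the last two implications in \eqref{eq:chain} can be reversed, even for Lipschitz-free spaces over compact metric spaces. In particular, the question from \cite{BGLMPS} has a negative answer. We do not decide whether the first implication can be reversed.

Our starting point is the method of Aliaga, Perneck\'a and Smith \cite{APS}. They replace an element of $\F(M)$ by a positive measure of least norm on a compactification of the space of pairs of points, regard this measure as a transport plan, and study it through its restrictions and marginals. One advantage of such measures is that they range over a weak$^*$ compact set, so that limits can be taken for whole families of functionals at once. We do this twice, first for a net and then for a martingale.

The paper is arranged as follows. The rest of this section collects the definitions and the results that we quote. In Section \ref{sec:marginals} we use marginals to show that a \V-set in $\F(M)$, with $M$ compact, is controlled up to small errors by a single measure on $M$ (Theorem \ref{th:ui}). In Section \ref{sec:fields} we pass to compact convex subsets of a Banach space with the RNP, and we represent martingales in their free spaces by vector fields (Proposition \ref{pr:field}).

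These two tools are combined in Section \ref{sec:c0}, where we prove that every closed subspace of $\F(X)$ contains $\ell_1$ or has the RNP, provided that $X$ has the RNP (Theorem \ref{th:rnp}). Applied to the James space, this yields a free space that contains no copy of $c_0$ and is not weakly sequentially complete (Corollary \ref{cr:james}). Section \ref{sec:V} contains the construction of a weakly sequentially complete free space that fails \V\ (Theorem \ref{th:example}).

\subsection{Notation and background on Lipschitz-free spaces}

Scalars are real, and $B_E$ is the closed unit ball of $E$. A \emph{measure} is a finite positive Radon measure. On bounded subsets of $\Lip_0(M)$, weak$^*$ convergence is pointwise convergence. If $0\in K\subset M$, McShane's extension theorem identifies $\F(K)$ with a subspace of $\F(M)$.

Put $\wt M=\{(x,y)\in M\times M: x\neq y\}$. For $(x,y)\in\wt M$ and a Lipschitz function $f$ on $M$, write
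$$
m_{xy}=\frac{\delta(x)-\delta(y)}{d(x,y)},\qquad \Phi f(x,y)=\frac{f(x)-f(y)}{d(x,y)} .
$$
The functionals $m_{xy}$ are called \emph{molecules}. Bounded continuous functions on $\wt M$ are identified with their extensions to the Stone-\v{C}ech compactification $\beta\wt M$. Every $m\in\F(M)$ has an \emph{optimal de Leeuw representation}, that is, a measure $\nu$ on $\beta\wt M$ such that
$$
\norm{\nu}=\norm{m}\qquad\text{and}\qquad\ip{m,f}=\int_{\beta\wt M}\Phi f\,d\nu\quad\text{for all }f\in\Lip_0(M);
$$
see \cite[Proposition 2.1]{APS}. If $\nu$ can be chosen concentrated on $\wt M$, then $m$ is a \emph{convex integral of molecules}.

A set is \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. We need the following part of the compact reduction theorem of Aliaga, No\^us, Petitjean and Proch\'azka.

\begin{theorem}[{\cite[Theorem 2.3]{ANPP}}]\label{th:reduction}
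Let $W\subset\F(M)$ be weakly precompact and let $\varepsilon>0$. Then there are a compact set $K\subset M$ and a linear map $T\colon\operatorname{span}W\to\F(K)$ such that $\norm{Tm-m}\leq\varepsilon$ for all $m\in W$.
\end{theorem}

Suppose that $E$ is a closed subspace of $\F(M)$ not containing $\ell_1$. By Rosenthal's theorem, we may apply Theorem \ref{th:reduction} with $W=B_E$ and $\varepsilon=\frac12$. It shows that $E$ embeds isomorphically into $\F(K)$ for some compact $K\subset M$.

\subsection{Background on \texorpdfstring{\V}{(V*)}-sets and martingales}

Let $E$ be a Banach space. A series $\sum g_n$ in $E^*$ is \emph{weakly unconditionally Cauchy} (wuC) if the sums $\sum_{n\leq N}\pm g_n$ are uniformly bounded. A bounded set $W\subset E$ is a \emph{\V-set} if
$$
\lim_n\,\sup_{m\in W}\abs{\ip{m,g_n}}=0
$$
for every such series. Weakly precompact sets are \V-sets, since their images under the operator $m\mapsto(\ip{m,g_n})_n\in\ell_1$ are relatively compact.

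The space $E$ has \emph{property \V} if all its \V-sets are relatively weakly compact. This passes to closed subspaces and implies weak sequential completeness. It has \emph{property (X)} if the only elements of $E^{**}$ that commute with the weak$^*$ sums of all wuC series are those of $E$.

Let $\Delta=\{-1,1\}^\NN$ with its Haar probability $\PP$. Let $\Sigma_n$ be the algebra generated by the first $n$ coordinates, and let $\EE_n$ be the corresponding conditional expectation. A martingale adapted to $(\Sigma_n)$ is called \emph{dyadic}. We use two standard facts about the RNP \cite[Chapters III and V]{DU}. First, $E$ has the RNP if and only if every uniformly bounded dyadic martingale in $E$ converges in $L_1(\PP;E)$. Second, if $E$ has the RNP and $\tau$ is a measure, then every operator $S\colon L_1(\tau)\to E$ has the form $Su=\int uv\,d\tau$ for some $v\in L_\infty(\tau;E)$ with $\norm{v}_\infty=\norm{S}$.

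\section{Marginals of de Leeuw representations}\label{sec:marginals}

Throughout this section $M$ is compact. The map $(x,y)\mapsto x$ then extends to a continuous map from $\beta\wt M$ to $M$. By a \emph{marginal} of $m\in\F(M)$ we mean the image under this map of an optimal de Leeuw representation of $m$. It is a measure on $M$ of norm $\norm m$. The next lemma says that a marginal locates $m$, as far as functions of small amplitude can tell.

\begin{lemma}\label{lm:leibniz}
Let $\sigma$ be a marginal of $m\in\F(M)$. If $f\in\Lip_0(M)$ and $h\colon M\to\RR$ is Lipschitz, then
$$
\abs{\ip{m,hf}}\leq\norm{f}_L\int_M\abs h\,d\sigma+\norm m\norm f_\infty\norm h_L .
$$
\end{lemma}

\begin{proof}
For $(x,y)\in\wt M$ we have
\begin{equation}\label{eq:leibniz}
\Phi(hf)(x,y)=h(x)\,\Phi f(x,y)+f(y)\,\Phi h(x,y).
\end{equation}
Hence $\abs{\Phi(hf)(x,y)}\leq\norm f_L\abs{h(x)}+\norm f_\infty\norm h_L$. Extend this inequality to $\beta\wt M$ by continuity and integrate it against the representation that defines $\sigma$.
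\end{proof}

Fix pseudometrics $d_1,d_2,\ldots$ on $M$ with $\sum_jd_j\leq d$. They will all be zero in Section \ref{sec:c0}, and they will be given by the coordinates of $\ell_1$ in Section \ref{sec:V}. For a finite set $J\subset\NN$, put $d_J=\sum_{j\in J}d_j$ and
$$
\lip_Jf(x)=\inf_{r>0}\,\sup\left\{\frac{\bigl(\abs{f(y)-f(z)}-d_J(y,z)\bigr)^+}{d(y,z)}\,:\,y\neq z,\ d(x,y)<r,\ d(x,z)<r\right\},
$$
where $\sup\varnothing=0$. This function is upper semicontinuous and takes values in $[0,\norm f_L]$. For $J=\varnothing$ it is the usual asymptotic Lipschitz constant, which we denote by $\lip f$.

\begin{theorem}\label{th:ui}
Let $M$ be compact, let $W\subset\F(M)$ be a \V-set, and let $\varepsilon>0$. Then there are a measure $\mu$ on $M$ and $N\in\NN$ such that
\begin{equation}\label{eq:uiJ}
\abs{\ip{m,f}}\leq\varepsilon+N\norm f_\infty+\int_M\lip_Jf\,d\mu
\end{equation}
for all $m\in W$, all $f\in B_{\Lip_0(M)}$ and all finite sets $J\subset\{N+1,N+2,\ldots\}$. In particular,
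\begin{equation}\label{eq:ui}
\abs{\ip{m,f}}\leq\varepsilon\norm f_L+N\norm f_\infty+\int_M\lip f\,d\mu\qquad\text{for all }m\in W,\ f\in\Lip_0(M).
\end{equation}
\end{theorem}

The proof produces a wuC series by multiplying functions by products of earlier cut-offs. This device is due to Bourgain \cite{Bourgain}, and it was brought to Lipschitz-free spaces in \cite{KP}. Our version requires no smooth structure on $M$. We prepare it with two lemmas.

\begin{lemma}\label{lm:majorant}
Let $f\in B_{\Lip_0(M)}$, let $J\subset\NN$ be finite, and let $\sigma$ be a measure with $\int\lip_Jf\,d\sigma<t$. Then there are a Lipschitz function $w\colon M\to[0,1]$ and $r>0$ such that $\int w\,d\sigma<t$ and
\begin{equation}\label{eq:majorant}
\abs{f(x)-f(y)}\leq w(x)\,d(x,y)+d_J(x,y)\qquad\text{whenever }d(x,y)<r .
\end{equation}
\end{lemma}

\begin{proof}
A bounded upper semicontinuous function on $M$ is the pointwise limit of a decreasing sequence of Lipschitz functions. So there is a Lipschitz function $u$ with $u>\lip_Jf$ everywhere and $\int u\,d\sigma<t$. We claim that \eqref{eq:majorant} holds for some $r$, with $u$ in place of $w$. Otherwise it would fail for pairs $(x_i,y_i)\in\wt M$ converging to some $(x,x)$, and then $\lip_Jf(x)\geq\lim_iu(x_i)=u(x)$. Since $f$ is $1$-Lipschitz, we may take $w=\min\{u,1\}$.
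\end{proof}

\begin{lemma}\label{lm:series}
Suppose that $f_n\in B_{\Lip_0(M)}$, $J_n$, $w_n$ and $r_n$ satisfy \eqref{eq:majorant} for every $n\in\NN$, where the sets $J_n$ are pairwise disjoint and the functions $w_n\colon M\to[0,1]$ are Lipschitz. Put $h_n=\prod_{i<n}(1-w_i)$, and assume that
\begin{equation}\label{eq:small}
\norm{f_n}_\infty\norm{h_n}_L\leq2^{-n}\qquad\text{and}\qquad\norm{f_n}_\infty\leq2^{-n}r_i\quad\text{for all }i<n .
\end{equation}
Then the series $\sum h_nf_n$ is wuC in $\Lip_0(M)$.
\end{lemma}

\begin{proof}
Fix $(x,y)\in\wt M$. By \eqref{eq:leibniz} and \eqref{eq:small},
$$
\sum_n\abs{\Phi(h_nf_n)(x,y)}\leq1+\sum_nh_n(x)\abs{\Phi f_n(x,y)} .
$$
Let $k$ be the first index with $d(x,y)\geq r_k$, or $k=\infty$ if there is none. Since $h_nw_n=h_n-h_{n+1}$, \eqref{eq:majorant} shows that the terms with $n<k$ add up to at most
$$
\sum_nh_n(x)w_n(x)+\sum_n\frac{d_{J_n}(x,y)}{d(x,y)}\leq2 .
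$$
The term with $n=k$ is at most $1$. For $n>k$ we have $\abs{\Phi f_n(x,y)}\leq2\norm{f_n}_\infty/r_k\leq2^{1-n}$, so these terms add up to at most $1$. Thus $\norm{\sum_{n\leq N}\pm h_nf_n}_L\leq5$ for every $N$ and every choice of signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ui}]
Inequality \eqref{eq:ui} follows from \eqref{eq:uiJ} with $J=\varnothing$, by homogeneity. Let $R>0$ be a bound for the norms of the elements of $W$, and suppose that \eqref{eq:uiJ} fails for every pair $\alpha=(\mu,N)$. Choose witnesses $m_\alpha$, $f_\alpha$ and $J_\alpha$. Then
$$
\abs{\ip{m_\alpha,f_\alpha}}>\varepsilon,\qquad\norm{f_\alpha}_\infty\leq\frac RN,\qquad\int\lip_{J_\alpha}f_\alpha\,d\mu\leq R .
$$
The pairs $\alpha$ form a directed set under the coordinatewise order. Along this net $\norm{f_\alpha}_\infty\to0$, and $J_\alpha$ is eventually disjoint from any given finite set. Moreover,
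\begin{equation}\label{eq:allmeasures}
\int\lip_{J_\alpha}f_\alpha\,d\sigma\to0\qquad\text{for every measure $\sigma$ on $M$},
\end{equation}
because this integral is at most $R/k$ as soon as $\mu\geq k\sigma$.

Let $\sigma_\alpha$ be a marginal of $m_\alpha$. Passing to a subnet, we may assume that $\sigma_\alpha$ converges weak$^*$ to a measure $\sigma$. Note that \eqref{eq:allmeasures} applies to this particular $\sigma$; this is the reason for working with a net.

We choose indices $\alpha_n$, Lipschitz functions $w_n\colon M\to[0,1]$ with $\int w_n\,d\sigma<2^{-n}\varepsilon/3$, and numbers $r_n>0$ by induction. Write $m_n,f_n,J_n,\sigma_n$ for the objects indexed by $\alpha_n$. Suppose that the choices have been made for $i<n$, and put $h_n=\prod_{i<n}(1-w_i)$. Since $0\leq1-h_n\leq\sum_{i<n}w_i$, we have $\int(1-h_n)\,d\sigma<\varepsilon/3$. As $h_n$ is continuous, we can choose $\alpha_n$ so that
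\begin{enumerate}[label={\upshape(\alph*)}]
\item $\int(1-h_n)\,d\sigma_n<\varepsilon/3$;
\item \eqref{eq:small} holds, and $R\norm{f_n}_\infty\norm{h_n}_L\leq\varepsilon/3$;
\item $J_n$ is disjoint from $J_1,\ldots,J_{n-1}$;
\item $\int\lip_{J_n}f_n\,d\sigma<2^{-n}\varepsilon/3$.
\end{enumerate}
By (d), Lemma \ref{lm:majorant} supplies $w_n$ and $r_n$ that satisfy \eqref{eq:majorant} together with $f_n$ and $J_n$. This completes the induction.

The series $\sum h_nf_n$ is wuC by Lemma \ref{lm:series}. On the other hand, (a), (b) and Lemma \ref{lm:leibniz} give $\abs{\ip{m_n,(1-h_n)f_n}}\leq2\varepsilon/3$. Hence $\abs{\ip{m_n,h_nf_n}}>\varepsilon/3$ for all $n$, and $W$ is not a \V-set.
\end{proof}

\section{Functionals induced by vector fields}\label{sec:fields}

In this section $K$ is a compact convex subset of a Banach space $X$, it contains the base point $0$, and $Z$ is a $1$-norming linear subspace of $X^*$. Let $\A$ be the algebra of functions on $X$ of the form $\psi(\eta_1,\ldots,\eta_k)$, where $\eta_i\in Z$ and $\psi\in C^1(\RR^k)$. The derivative $\nabla f$ of $f\in\A$ is a continuous map from $X$ into a finite-dimensional subspace of $Z$. Put
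$$
\C=\{f\in\A:f(0)=0\},\qquad\norm f_\C=\max_{x\in K}\norm{\nabla f(x)},\qquad B_\C=\{f\in\C:\norm f_\C\leq1\}.
$$
The quantities $\norm f_\infty$, $\norm f_L$, $\lip f$ and $\ip{m,f}$ always refer to the restriction of $f$ to $K$. Since $K$ is convex, we have
\begin{equation}\label{eq:gradient}
\norm f_L\leq\norm f_\C\qquad\text{and}\qquad\lip f(x)\leq\norm{\nabla f(x)}\quad\text{for }x\in K .
\end{equation}
By the Arzel\`a-Ascoli theorem, $B_\C$ is totally bounded for $\norm\cdot_\infty$. The following approximation argument is standard.

\begin{lemma}\label{lm:norming}
For every $m\in\F(K)$ we have $\norm m=\sup\{\ip{m,f}:f\in B_\C\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:gradient} and density, it suffices to bound the supremum from below when $m$ is supported on a finite set $F\ni0$. Fix $g\in B_{\Lip_0(K)}$ and $t\in(0,1)$. Choose $\eta_1,\ldots,\eta_k\in B_Z$ such that the operator $U=(\eta_1,\ldots,\eta_k)\colon X\to\ell_\infty^k$ satisfies $\norm{Ux-Uy}\geq t\norm{x-y}$ for $x,y\in F$. The function $Ux\mapsto tg(x)$ is $1$-Lipschitz on $U(F)$. Extend it to $\ell_\infty^k$ by McShane's theorem, mollify it, and subtract its value at the origin. We get a smooth $1$-Lipschitz function $\psi$ such that $\psi\circ U$ belongs to $B_\C$ and is as close to $tg$ on $F$ as we wish.
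\end{proof}

Individual elements of $\F(K)$ are known to be induced by vector fields; see \cite{CKK} for finite-dimensional domains and \cite{CK} for open convex subsets of separable spaces. We need a single field that represents an entire martingale. We obtain it from a limit of de Leeuw representations, by spreading the mass carried by each pair $(x,y)$ over the segment between $x$ and $y$, as one does to define the transport density of a plan. A priori the limit takes values in $X^{**}$, and the Leibniz rule will bring it back to $X$.

\begin{proposition}\label{pr:field}
Suppose that $X$ has the RNP and $Z=X^*$. Let $(m_n)$ be a uniformly bounded dyadic martingale in $\F(K)$. Then there are a measure $\tau$ on $K\times\Delta$ and $v\in L_\infty(\tau;X)$ with $\norm v_\infty\leq1$ such that
\begin{equation}\label{eq:field}
\int_\Delta\ip{m_n(\omega),g_\omega}\,d\PP(\omega)=\int_{K\times\Delta}\ip{v(x,\omega),\nabla g_\omega(x)}\,d\tau(x,\omega)
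\end{equation}
for every $n$ and every $\Sigma_n$-measurable map $\omega\mapsto g_\omega$ from $\Delta$ to $\C$.
\end{proposition}

\begin{proof}
For each $l$ and each atom $A$ of $\Sigma_l$, let $\nu_{l,A}$ be an optimal de Leeuw representation of the value of $m_l$ on $A$. The measures $\sum_A\nu_{l,A}\otimes\PP|_A$, $l\in\NN$, are uniformly bounded, so they have a weak$^*$ cluster point $\nu$, which is a measure on $\beta\wt K\times\Delta$. Sets in $\Sigma_n$ are clopen, and the martingale property gives
\begin{equation}\label{eq:lift}
\int\Phi f(\zeta)\,\mathbf 1_A(\omega)\,d\nu(\zeta,\omega)=\int_A\ip{m_n,f}\,d\PP\qquad\text{for }f\in\Lip_0(K),\ A\in\Sigma_n .
\end{equation}

For a Banach space $E$, let $\Ss(E)$ be the space of continuous maps $K\times\Delta\to E$ that depend on only finitely many coordinates of $\omega$. For $u\in\Ss(\RR)$, $\xi\in\Ss(X^*)$ and $(x,y)\in\wt K$, define
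\begin{align*}
\Theta u(x,y,\omega)&=\int_0^1u\bigl(y+t(x-y),\omega\bigr)\,dt,\\
\Psi\xi(x,y,\omega)&=\int_0^1\ip{\frac{x-y}{\norm{x-y}},\,\xi\bigl(y+t(x-y),\omega\bigr)}dt .
\end{align*}
Both functions extend continuously to $\beta\wt K\times\Delta$, and $\abs{\Psi\xi}\leq\Theta(\norm{\xi(\cdot)})$. By the Riesz theorem there is a measure $\tau$ on $K\times\Delta$ such that $\int u\,d\tau=\int\Theta u\,d\nu$ for $u\in\Ss(\RR)$. Put $T(\xi)=\int\Psi\xi\,d\nu$. Since $\Psi(\mathbf 1_A\nabla f)=\mathbf 1_A\Phi f$, \eqref{eq:lift} gives
\begin{equation}\label{eq:T}
\abs{T(\xi)}\leq\int\norm\xi\,d\tau,\qquad T(\mathbf 1_A\nabla f)=\int_A\ip{m_n,f}\,d\PP\quad\text{for }f\in\C,\ A\in\Sigma_n .
\end{equation}
By the first of these, the formula $(Su)(\eta)=T(u\eta)$, for $u\in\Ss(\RR)$ and $\eta\in X^*$, defines an operator $S\colon L_1(\tau)\to X^{**}$ with $\norm S\leq1$.

We claim that $S$ takes values in $X$. By the Stone-Weierstrass theorem, the functions $\mathbf 1_Ab$, with $b\in\A$ and $A\in\bigcup_n\Sigma_n$, span a dense subspace of $C(K\times\Delta)$ and hence of $L_1(\tau)$. Fix such $b$ and $A\in\Sigma_n$. For $\eta\in X^*$, the function $f_\eta(x)=b(x)\eta(x)$ belongs to $\C$, and $\nabla f_\eta(x)=b(x)\eta+\eta(x)\nabla b(x)$. So \eqref{eq:T} yields
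\begin{equation}\label{eq:bidual}
S(\mathbf 1_Ab)(\eta)=\int_A\ip{m_n,f_\eta}\,d\PP-T\bigl(\mathbf 1_A\,\eta(\cdot)\nabla b\bigr).
\end{equation}
Let $(\eta_i)$ be a bounded weak$^*$ null net in $X^*$. It tends to $0$ uniformly on the compact set $K$, so the last term of \eqref{eq:bidual} tends to $0$. Also, $(f_{\eta_i})$ is bounded and pointwise null in $\Lip_0(K)$, while $m_n$ takes finitely many values in $\F(K)$. So the integral in \eqref{eq:bidual} tends to $0$ as well. Thus $S(\mathbf 1_Ab)$ is weak$^*$ continuous on $B_{X^*}$, and it belongs to $X$ by the Krein-\v{S}mulian theorem. This proves the claim.

As $X$ has the RNP, there is $v\in L_\infty(\tau;X)$ with $\norm v_\infty\leq1$ and $Su=\int uv\,d\tau$. By linearity, $T(\xi)=\int\ip{v,\xi}\,d\tau$ for every $\xi\in\Ss(X^*)$ with finite-dimensional range. We obtain \eqref{eq:field} by summing the identity in \eqref{eq:T} over the atoms of $\Sigma_n$.
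\end{proof}

\section{Lipschitz-free spaces not containing \texorpdfstring{$c_0$}{c0}}\label{sec:c0}

We can now prove our first main result.

\begin{theorem}\label{th:rnp}
Let $M$ be a complete metric space that admits a bi-Lipschitz embedding into a Banach space with the RNP. Then every closed subspace of $\F(M)$ that does not contain $\ell_1$ has the RNP. In particular, $\F(M)$ contains no copy of $c_0$.
\end{theorem}

The free space itself usually fails the RNP, as $\F(\RR)=L_1$ shows. In terms of Proposition \ref{pr:field}, what can prevent a martingale from converging is the part of $\tau$ that is singular with respect to a product measure $\mu\times\PP$. Theorem \ref{th:ui} will show that a martingale in a \V-set is hardly affected by this part.

\begin{proposition}\label{pr:martingale}
Let $X$ have the RNP, let $K\subset X$ be a compact convex set containing $0$, and let $W\subset\F(K)$ be a \V-set. Then every dyadic martingale $(m_n)$ with values in $W$ converges in $L_1(\PP;\F(K))$.
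\end{proposition}

\begin{proof}
We use the notation of Section \ref{sec:fields} with $Z=X^*$. Let $\tau$ and $v$ be given by Proposition \ref{pr:field}. Fix $\varepsilon\in(0,1)$, choose $\mu$ and $N$ as in \eqref{eq:ui}, and put $\pi=\mu\times\PP$. The Lebesgue decomposition of $\tau$ with respect to $\pi$ gives
$$
v\,d\tau=G\,d\pi+v\,d\tau_s,\qquad\text{where }G\in L_1(\pi;X),\quad0\leq\tau_s\leq\tau,\quad\tau_s\perp\pi .
$$
Let $G_n$ be obtained by applying $\EE_n$ to $G$ in the second variable. Then $\norm{G-G_n}_1\to0$, where the norm is that of $L_1(\pi;X)$.

By regularity, Urysohn's lemma and the Stone-Weierstrass theorem, there are $k\in\NN$ and a $\Sigma_k$-measurable map $\omega\mapsto h_\omega\in\A$ such that $0\leq h_\omega\leq1$ on $K$ and
\begin{equation}\label{eq:h}
\int h\,d\pi<\varepsilon,\qquad\int(1-h)\,d\tau_s<\varepsilon ,
\end{equation}
where $h(x,\omega)=h_\omega(x)$. Let $H$ be the maximum of $\norm{\nabla h_\omega(x)}$ on $K\times\Delta$, and choose $\theta>0$ such that
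\begin{equation}\label{eq:theta}
2\theta\bigl(N+H(1+\norm\mu+\norm\tau)\bigr)\leq\varepsilon .
\end{equation}
Finally, let $\varphi_1,\ldots,\varphi_p\in B_\C$ form a $\theta$-net of $B_\C$ for $\norm\cdot_\infty$.

Fix $l>n\geq k$. By Lemma \ref{lm:norming} there is a $\Sigma_l$-measurable map $\omega\mapsto f_\omega\in B_\C$ such that $\ip{m_l-m_n,f}\geq\norm{m_l-m_n}-\varepsilon$ at every $\omega$. Write $f_\omega=\varphi_{i(\omega)}+e_\omega$, where $i$ is $\Sigma_l$-measurable, $\norm{e_\omega}_\C\leq2$ and $\norm{e_\omega}_\infty\leq\theta$. Put $g=e-\EE_ne$. Then
$$
\EE_ng=0,\qquad\norm{g_\omega}_\C\leq4,\qquad\norm{g_\omega}_\infty\leq2\theta .
$$
The martingale property gives $\int\ip{m_l-m_n,e}\,d\PP=\int\ip{m_l,g}\,d\PP$. Therefore
\begin{equation}\label{eq:split}
\begin{split}
\int\norm{m_l-m_n}\,d\PP\leq\varepsilon&+\sum_{i=1}^p\int\abs{\ip{m_l-m_n,\varphi_i}}\,d\PP\\
&+\int\ip{m_l,hg}\,d\PP+\int\ip{m_l,(1-h)g}\,d\PP .
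\end{split}
\end{equation}
We estimate the last two integrals. On $K\times\Delta$ we have
\begin{equation}\label{eq:products}
\norm{\nabla(hg)}\leq4h+2\theta H\leq5,\qquad\norm{\nabla((1-h)g)}\leq4(1-h)+2\theta H\leq5 .
\end{equation}
For the first integral, apply \eqref{eq:ui} to $m_l(\omega)\in W$ and $h_\omega g_\omega$, and integrate over $\omega$. Using \eqref{eq:gradient}, \eqref{eq:products}, \eqref{eq:h} and \eqref{eq:theta}, we get
$$
\int\ip{m_l,hg}\,d\PP\leq5\varepsilon+2\theta N+4\int h\,d\pi+2\theta H\norm\mu\leq10\varepsilon .
$$
For the second, note that $\EE_n((1-h)g)=(1-h)\EE_ng=0$, because $n\geq k$. Hence $\int\ip{G_n,\nabla((1-h)g)}\,d\pi=0$, and \eqref{eq:field} gives
\begin{align*}
\int\ip{m_l,(1-h)g}\,d\PP&=\int\ip{G-G_n,\nabla((1-h)g)}\,d\pi+\int\ip{v,\nabla((1-h)g)}\,d\tau_s\\
&\leq5\norm{G-G_n}_1+4\int(1-h)\,d\tau_s+2\theta H\norm\tau\\
&\leq5\norm{G-G_n}_1+5\varepsilon .
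\end{align*}

The functions $\varphi_i$ do not depend on $l$ or $n$, and each of the bounded scalar martingales $(\ip{m_n,\varphi_i})_n$ converges in $L_1(\PP)$. So \eqref{eq:split} implies that
$$
\limsup_{n\to\infty}\,\sup_{l>n}\int\norm{m_l-m_n}\,d\PP\leq16\varepsilon .
$$
Since $\varepsilon$ was arbitrary, $(m_n)$ is a Cauchy sequence in $L_1(\PP;\F(K))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:rnp}]
The space $\F(M)$ is isomorphic to a subspace of $\F(X)$, where $X$ has the RNP. Let $E$ be a closed subspace of $\F(X)$ that does not contain $\ell_1$. By Theorem \ref{th:reduction} we may assume that $E\subset\F(K)$ for a compact set $K\subset X$. Passing to the closed convex hull of $K\cup\{0\}$, we may also assume that $K$ is convex and contains $0$. Bounded subsets of $E$ are weakly precompact, so they are \V-sets in $\F(K)$. By Proposition \ref{pr:martingale}, every uniformly bounded dyadic martingale in $E$ converges in $L_1(\PP;E)$, and so $E$ has the RNP. The last assertion follows because $c_0$ does not contain $\ell_1$ and fails the RNP.
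\end{proof}

The theorem applies to all reflexive spaces and all separable duals. It also applies to the $\mathcal L_\infty$-spaces with the RNP constructed by Bourgain and Delbaen \cite{BD}, although their biduals contain $\ell_\infty$. It gives our first counterexample.

\begin{corollary}\label{cr:james}
Let $\mathcal J$ be the James space. Then $\F(\mathcal J)$ contains no copy of $c_0$ and is not weakly sequentially complete. The same is true of $\F(K)$ for some compact convex set $K\subset\mathcal J$.
\end{corollary}

\begin{proof}
The bidual of $\mathcal J$ is separable, so $\mathcal J$ has the RNP and does not contain $\ell_1$. By Theorem \ref{th:rnp}, $\F(\mathcal J)$ contains no copy of $c_0$. As $\mathcal J$ is not reflexive, Rosenthal's theorem shows that it is not weakly sequentially complete. Now $\mathcal J$ embeds linearly into $\F(\mathcal J)$ by \cite[Theorem 3.1]{GK}. By Theorem \ref{th:reduction} it embeds into $\F(K)$ for some compact $K\subset\mathcal J$, which we may enlarge to be convex.
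\end{proof}

\section{Lipschitz-free spaces failing property \texorpdfstring{\V}{(V*)}}\label{sec:V}

We turn to the middle implication in \eqref{eq:chain}.

\begin{theorem}\label{th:example}
There is a compact metric space $M$ such that $\F(M)$ is weakly sequentially complete and fails property \V.
\end{theorem}

The space $M$ will consist of a Hilbert cube in $\ell_1$ and a sequence of finite-dimensional convex bodies that approach it. Every Lipschitz function on the cube extends to these bodies, but wuC series will not always extend to wuC series. The construction is a metric counterpart of attaching the spaces $\ell_\infty^n$ to a Banach space by push-outs, as in the work of Bourgain and Pisier \cite{BP}. We begin with an auxiliary statement that takes care of each of the pieces.

\begin{proposition}\label{pr:pieces}
If $K\subset\ell_1$ is compact, then $\F(K)$ has property \V.
\end{proposition}

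\begin{proof}
We may assume that $K$ is convex and contains the base point $0$. We use the notation of Section \ref{sec:fields}, with $Z$ the space of finitely supported sequences. By Lemma \ref{lm:norming}, $\F(K)$ is a closed subspace of the Banach space $\C^*$ of linear functionals on $\C$ that are bounded for $\norm\cdot_\C$.

Let $W\subset\F(K)$ be a \V-set and let $\varepsilon>0$. Apply Theorem \ref{th:ui} with $d_j(x,y)=\abs{x_j-y_j}$ to obtain $\mu$ and $N$. Any $f\in B_\C$ depends only on the first $N'$ coordinates, for some $N'>N$. Put $J=\{N+1,\ldots,N'\}$. Integrating along the segment between $y,z\in K$, we get
$$
\abs{f(y)-f(z)}\leq\norm{y-z}\max_{0\leq t\leq1}\,\max_{j\leq N}\abs{\partial_jf(z+t(y-z))}+d_J(y,z).
$$
Hence $\lip_Jf\leq\sum_{j\leq N}\abs{\partial_jf}$ on $K$. By \eqref{eq:uiJ} and homogeneity,
$$
\abs{\ip{m,f}}\leq\varepsilon\norm f_\C+N\norm f_\infty+\sum_{j\leq N}\int\abs{\partial_jf}\,d\mu\qquad\text{for }m\in W,\ f\in\C .
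$$
By the Hahn-Banach theorem, each $m\in W$ can be written as $a+b+c$, where $a,b,c\in\C^*$ are dominated by the first, second and third seminorm on the right, respectively.

We have $\norm a\leq\varepsilon$. The possible functionals $b$ form a relatively compact subset of $\C^*$, because $B_\C$ is totally bounded for $\norm\cdot_\infty$. Each $c$ has the form $c(f)=\sum_{j\leq N}\int v_j\,\partial_jf\,d\mu$ with $\abs{v_j}\leq1$. So the possible functionals $c$ lie in the image of a bounded set under an operator from $L_2(\mu)^N$ to $\C^*$.

Thus, for every $\varepsilon>0$, the set $W$ lies within distance $\varepsilon$ of a weakly compact subset of $\C^*$. By Grothendieck's lemma \cite[Chapter XIII]{Diestel}, $W$ is relatively weakly compact in $\C^*$, and hence in $\F(K)$.
\end{proof}

Let us now define $M$. We regard $\ell_1$ as a subspace of $C(\Delta)$, isometrically, by identifying the unit vector $e_j$ with the $j$-th coordinate function on $\Delta$. Let $P_n$ be the projection of $\ell_1$ onto the span of $e_1,\ldots,e_n$. This span lies in the space $E_n\subset C(\Delta)$ of $\Sigma_n$-measurable functions, which is isometric to $\ell_\infty^{2^n}$. Put
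$$
Q=\Bigl\{\sum_jx_je_j:0\leq x_j\leq2^{-j}\text{ for all }j\Bigr\},\qquad Q_n=P_nQ+2^{-n}B_{E_n}.
$$
Let $(u_n)$ be the unit vector basis of a second copy of $\ell_1$, and define
$$
M=\bigl(Q\times\{0\}\bigr)\cup\bigcup_{n=1}^\infty\bigl(Q_n\times\{2^{-n}u_n\}\bigr)\subset C(\Delta)\oplus_1\ell_1 ,
$$
with the origin as base point. We identify $Q$ with $Q\times\{0\}$. For a function $f$ on $M$ we write $f^{(n)}(p)=f(p,2^{-n}u_n)$, $p\in Q_n$. Since $P_nQ\subset Q$, each point of $Q_n\times\{2^{-n}u_n\}$ is at distance between $2^{-n}$ and $2^{1-n}$ from $Q$. The sets $Q$ and $Q_n$ are compact, so $M$ is compact.

\begin{lemma}\label{lm:wsc}
The space $\F(M)$ is weakly sequentially complete.
\end{lemma}

\begin{proof}
Let $M_n$ be the set $Q_n$ with the metric $\min\{\norm{p-q},2^{1-n}\}$, together with a new base point at distance $2^{-n}$ from all other points. Then $\Lip_0(M_n)$ is the space of Lipschitz functions $g$ on $Q_n$, with the norm $\max\{\norm g_L,2^n\norm g_\infty\}$.

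The dual of $\F(M)/\F(Q)$ is the space $I$ of those $f\in\Lip_0(M)$ that vanish on $Q$. For $f\in I$ we have
$$
\norm f_L\leq\sup_n\,\max\bigl\{\|f^{(n)}\|_L,\ 2^n\|f^{(n)}\|_\infty\bigr\}\leq2\norm f_L .
$$
The second inequality holds because the $n$-th body lies within distance $2^{1-n}$ of $Q$. The first holds because this body is at distance at least $2^{-n}$ from $Q$, and at least $2^{-n}+2^{-k}$ from the $k$-th body when $k\neq n$. The same argument shows that every bounded sequence of functions $g_n\in\Lip_0(M_n)$ comes from an element of $I$.

Thus $f\mapsto(f^{(n)})_n$ is an isomorphism from $I$ onto the $\ell_\infty$-sum of the spaces $\Lip_0(M_n)$. It preserves pointwise convergence of bounded nets, so it is weak$^*$ continuous. Consequently,
$$
\F(M)/\F(Q)\quad\text{is isomorphic to}\quad\Bigl(\bigoplus_n\F(M_n)\Bigr)_{\ell_1}.
$$
Each $M_n$ is bi-Lipschitz equivalent to a compact subset of a finite-dimensional space, and hence to one of $\ell_1$. By Proposition \ref{pr:pieces}, the spaces $\F(Q)$ and $\F(M_n)$ are weakly sequentially complete. This property is preserved by $\ell_1$-sums, and it passes to a space from a closed subspace and the corresponding quotient \cite[Section 4.7]{CG}.
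\end{proof}

The set that witnesses the failure of \V\ consists of convex integrals of molecules. They are the vectors used by Godefroy and Kalton in the proof of \cite[Theorem 3.1]{GK}. Let $\lambda$ be the probability on $Q$ under which the coordinates $x_j$ are independent and uniformly distributed on $[0,2^{-j}]$. For $x\in Q$, let $x^{j,+}$ and $x^{j,-}$ be the points obtained by replacing $x_j$ with $2^{-j}$ and with $0$, respectively. Define
$$
z_j=\int_Qm_{x^{j,+}x^{j,-}}\,d\lambda(x)\in\F(Q)\subset\F(M).
$$
Clearly $\norm{z_j}\leq1$. For any signs $s_j$, the function $f(x)=\sum_js_jx_j$ is $1$-Lipschitz on $Q$ and satisfies $\ip{z_j,f}=s_j$ for all $j$. So $(z_j)$ is isometrically equivalent to the unit vector basis of $\ell_1$.

\begin{lemma}\label{lm:Vset}
The set $\{z_j:j\in\NN\}$ is a \V-set in $\F(M)$.
\end{lemma}

\begin{proof}
Let $\kappa_n$ be the normalised Lebesgue measure on $2^{-n}B_{E_n}$. If $(x,y)$ has distribution $\lambda\times\kappa_n$, then the distribution of $P_nx+y$ is absolutely continuous and is carried by the convex body $Q_n\subset E_n$. By Rademacher's theorem, the formula
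$$
A_nf=\iint\nabla f^{(n)}(P_nx+y)\,d\lambda(x)\,d\kappa_n(y)
$$
therefore defines a linear operator $A_n\colon\Lip_0(M)\to E_n^*$ with $\norm{A_n}\leq1$. For $j\leq n$, integrating first with respect to $x_j$ gives
$$
\ip{e_j,A_nf}=2^j\iint\Bigl(f^{(n)}(P_nx^{j,+}+y)-f^{(n)}(P_nx^{j,-}+y)\Bigr)\,d\lambda(x)\,d\kappa_n(y).
$$
For $x\in Q$ and $y\in2^{-n}B_{E_n}$, the points $(P_nx+y,2^{-n}u_n)$ and $(x,0)$ of $M$ are at distance at most $3\cdot2^{-n}$. It follows that
\begin{equation}\label{eq:An}
\abs{\ip{e_j,A_nf}-\ip{z_j,f}}\leq6\cdot2^{j-n}\norm f_L .
\end{equation}

Let $\sum g_k$ be a wuC series in $\Lip_0(M)$, normalised so that $\norm{\sum_{k\leq p}\pm g_k}_L\leq1$ for all $p$ and all signs. The space $E_n^*$ is isometric to $\ell_1^{2^n}$. By the inequalities of Minkowski and Khintchine, there is an absolute constant $C$ such that
$$
\Bigl(\sum_{k\leq p}\norm{A_ng_k}^2\Bigr)^{1/2}\leq\Bigl\|\Bigl(\sum_{k\leq p}\abs{A_ng_k}^2\Bigr)^{1/2}\Bigr\|_{\ell_1^{2^n}}\leq C\int_\Delta\Bigl\|\sum_{k\leq p}\omega_kA_ng_k\Bigr\|\,d\PP(\omega)\leq C .
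$$
Given indices $j_1,\ldots,j_p$, we thus have $\sum_{k\leq p}\abs{\ip{e_{j_k},A_ng_k}}^2\leq C^2$ for all large $n$. Letting $n\to\infty$ and using \eqref{eq:An}, we obtain $\sum_{k\leq p}\abs{\ip{z_{j_k},g_k}}^2\leq C^2$. Hence
$$
\sum_{k=1}^\infty\,\sup_j\abs{\ip{z_j,g_k}}^2\leq C^2 ,
$$
and in particular $\sup_j\abs{\ip{z_j,g_k}}\to0$ as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:example}]
The space $\F(M)$ is weakly sequentially complete by Lemma \ref{lm:wsc}. By Lemma \ref{lm:Vset}, $\{z_j\}$ is a \V-set. It is not relatively weakly compact, because $(z_j)$ is equivalent to the unit vector basis of $\ell_1$.
\end{proof}

Corollary \ref{cr:james} and Theorem \ref{th:example} leave only the first implication in \eqref{eq:chain} unexamined. Our arguments do not settle it.

\begin{question}
Does every separable Lipschitz-free space with property \V\ have property (X)?
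\end{question}

The metric space in Corollary \ref{cr:james} can be taken to be a Banach space, whereas the one in Theorem \ref{th:example} is disconnected.

\begin{question}
Is there a Banach space $X$ such that $\F(X)$ is weakly sequentially complete and fails property \V?
\end{question}

\begin{thebibliography}{99}

\bibitem{ANPP}
R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz-free spaces}, Studia Math. \textbf{260} (2021), 341--359.

\bibitem{APQ}
R. J. Aliaga, E. Perneck\'a and A. Quero, \emph{Pe\l czy\'nski's property (V$^*$) in Lipschitz-free spaces}, Results Math.

\bibitem{APS}
R. J. Aliaga, E. Perneck\'a and R. J. Smith, \emph{Convex integrals of molecules in Lipschitz-free spaces}, J. Funct. Anal. \textbf{287} (2024), 110560.

\bibitem{Bourgain}
J. Bourgain, \emph{On weak completeness of the dual of spaces of analytic and smooth functions}, Bull. Soc. Math. Belg. S\'er. B \textbf{35} (1983), 111--118.

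\bibitem{BD}
J. Bourgain and F. Delbaen, \emph{A class of special $\mathcal L_\infty$ spaces}, Acta Math. \textbf{145} (1980), 155--176.

\bibitem{BP}
J. Bourgain and G. Pisier, \emph{A construction of $\mathcal L_\infty$-spaces and related Banach spaces}, Bol. Soc. Brasil. Mat. \textbf{14} (1983), 109--123.

\bibitem{BGLMPS}
B. M. Braga, C. Gartland, G. Lancien, P. Motakis, E. Perneck\'a and T. Schlumprecht, \emph{On complementation and $L$-embedding of Lipschitz-free spaces in their biduals}, arXiv:2610.18608.

\bibitem{CG}
J. M. F. Castillo and M. Gonz\'alez, \emph{Three-space problems in Banach space theory}, Lecture Notes in Math. 1667, Springer, 1997.

\bibitem{CDW}
M. C\'uth, M. Doucha and P. Wojtaszczyk, \emph{On the structure of Lipschitz-free spaces}, Proc. Amer. Math. Soc. \textbf{144} (2016), 3833--3846.

\bibitem{CK}
M. C\'uth and O. F. K. Kalenda, \emph{Lipschitz-free spaces over separable Banach spaces and their complementability in the bidual}, arXiv:2610.21818.

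\bibitem{CKK}
M. C\'uth, O. F. K. Kalenda and P. Kaplick\'y, \emph{Isometric representation of Lipschitz-free spaces over convex domains in finite-dimensional spaces}, Mathematika \textbf{63} (2017), 538--552.

\bibitem{Diestel}
J. Diestel, \emph{Sequences and series in Banach spaces}, Grad. Texts in Math. 92, Springer, 1984.

\bibitem{DU}
J. Diestel and J. J. Uhl, Jr., \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{DF}
Y. Dutrieux and V. Ferenczi, \emph{The Lipschitz free Banach spaces of $C(K)$-spaces}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1039--1044.

\bibitem{GK}
G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{GT}
G. Godefroy and M. Talagrand, \emph{Nouvelles classes d'espaces de Banach \`a pr\'edual unique}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, \'Ecole Polytechnique, Palaiseau, 1981.

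\bibitem{JPPQ}
M. Jung, C. Petitjean, A. Proch\'azka and A. Quilis, \emph{Affine approximation in finite Nagata dimension and applications to Lipschitz-free spaces}, arXiv:2606.11723.

\bibitem{KK}
T. Kania and J. K\k{a}kol, \emph{Kwapie\'n's property (K) in Lipschitz-free spaces}, arXiv:2610.36194.

\bibitem{KP}
T. Kochanek and E. Perneck\'a, \emph{Lipschitz-free spaces over compact subsets of superreflexive spaces are weakly sequentially complete}, Bull. Lond. Math. Soc. \textbf{50} (2018), 680--696.

\bibitem{Mason}
F. Mason, \emph{The Dunford-Pettis property for Lipschitz-free spaces over $\RR^n$}, arXiv:2609.28842.

\bibitem{Pel}
A. Pe\l czy\'nski, \emph{Banach spaces on which every unconditionally converging operator is weakly compact}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{10} (1962), 641--648.

\bibitem{Weaver}
N. Weaver, \emph{Lipschitz algebras}, 2nd ed., World Scientific, 2018.

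\end{thebibliography}

\end{document}
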